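\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}
\title{Holomorphic Flows on $\C^2$ with Non-Linearizable Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32M25, 32M17, 37F50, 37F75}
\begin{abstract}
We construct holomorphic actions of $(\C,+)$ on $\C^2$ with a
non-resonant fixed point at which they can not be linearized. Among flows
with finitely many periodic orbits, we determine exactly for which
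eigenvalues this happens.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Suzuki \cite{Su}, every holomorphic $\C^*$-action on
$\C^2$ is conjugate to a linear action. Much less is known about
\emph{flows}, i.e.\ holomorphic actions of $(\C,+)$, or equivalently
complete holomorphic vector fields.

Consider a flow on $\C^2$ with a fixed point at which the eigenvalues of
the vector field are non-resonant. Unless their ratio is a negative real
number, Poincar\'e's theorem linearizes the flow near this point. The
remaining case is that of an \emph{irrational saddle}. After rescaling
the time, the linear part of the vector field and its flow are then
\[
L=x\,\partial_x-\alpha y\,\partial_y,\qquad
R_t(x,y)=(e^tx,e^{-\alpha t}y)
\]
with $\alpha>0$ irrational. Such a saddle is always formally
linearizable, and it is holomorphically linearizable if $\alpha$
satisfies Brjuno's condition \cite{Bj}. For every other $\alpha$ there
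are non-linearizable \emph{germs} of vector fields (\cite{Y},
\cite{PMY}). Completeness, however, is a severe restriction. Suzuki
\cite{Su} classified the flows on $\C^2$ which consist of polynomial
automorphisms and those which have a meromorphic first integral.
Brunella \cite{Br} classified the complete polynomial vector fields (see
also \cite{Bu}, \cite{F}). In the lists of Suzuki and Brunella, every
flow with an irrational saddle is conjugate to a linear flow in the group
$\Aut(\C^2)$ of holomorphic automorphisms.

One is thus led to three questions about an arbitrary flow on $\C^2$ with
an irrational saddle:
\begin{enumerate}
\item Is it linearizable near the saddle?
\item If it is linearizable near the saddle, is it globally conjugate to
a linear flow?
\item Can such flows at least be classified by numerical invariants?
\end{enumerate}

We show that the answer is ``no'' in each case. The relevant arithmetic
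condition is that of Cremer \cite{C}.

\begin{definition}
An irrational number $\alpha>0$ is a \emph{Cremer number} if
\[
\inf\{\,|p-\alpha q|^{1/q}: p\in\Z,\ q\ge 1\,\}=0 .
\]
\end{definition}

If $q_k$ are the denominators of the convergents of $\alpha$, this says
that $q_k^{-1}\log q_{k+1}$ is unbounded. The Cremer numbers form a dense
$G_\delta$-subset of the positive reals.

We call a flow on $\C^2$ \emph{of type $\alpha$} if its vector field
vanishes at the origin and has linear part $L$ there. We say that it
\emph{preserves $\omega$} if it leaves invariant each coordinate axis and
the form
\[
\omega=\frac{dx\wedge dy}{xy}.
\]
Conjugacies between flows are always required to preserve the time, and
$\N=\{1,2,\ldots\}$.

\begin{theorem}\label{main}
Let $\alpha$ be a Cremer number. Then there are flows $\phi^A$ on $\C^2$,
indexed by the subsets $A\subset\N$, such that $\phi^\emptyset=R$ and the
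following holds.
\begin{enumerate}
\item Each $\phi^A$ is of type $\alpha$, preserves $\omega$, coincides
with $R$ on the two axes and acts freely on their complement.
\item If the symmetric difference $A\triangle B$ is finite, then $\phi^A$
and $\phi^B$ are conjugate in $\Aut(\C^2)$.
\item If $A\triangle B$ is infinite, then the germs of $\phi^A$ and
$\phi^B$ at the origin are not holomorphically conjugate.
\end{enumerate}
In particular, for infinite $A$ the flow $\phi^A$ is not linearizable in
any neighbourhood of the origin.
\end{theorem}

We will deduce that these flows are not even topologically linearizable,
and that no Borel invariant with values in $\R$ classifies the flows of
type $\alpha$.

The second question is answered by a variant of the same construction.

\begin{theorem}\label{siegel}
Let $\alpha$ be a Cremer number. Then there is a flow on $\C^2$ with the
properties listed in Theorem~\ref{main}\,(1) which is linearizable near
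the origin, but not conjugate in $\Aut(\C^2)$ to a linear flow.
\end{theorem}

The flows are limits of conjugates of $R$. This is the method of Anosov
and Katok \cite{AK}. Constructions of this kind were carried out for germs
in one variable by P\'erez-Marco \cite{PM2} and for analytic surface maps
by Berger \cite{Be}. The obstruction to linearization is a divergent
cohomological equation, as in Furstenberg's skew products \cite{Fu}. What
makes the method work for complex time on the whole of $\C^2$ is the
following observation. The automorphisms
$(xe^{qMx^py^q},ye^{-pMx^py^q})$, which are familiar from the study of
maps preserving the two axes \cite{N}, commute with $R$ up to an error
which is governed by the product $M\cdot(p-\alpha q)$ and not by their
own enormous size.

In the last section we show that Cremer's condition is the right one. An
orbit is called \emph{periodic} if its isotropy group is non-trivial.

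\begin{theorem}\label{converse}
Let $\alpha>0$ be irrational and not a Cremer number, and let $\phi$ be a
flow of type $\alpha$ on $\C^2$.
\begin{enumerate}
\item If $\phi$ has only finitely many periodic orbits, then it is
linearizable near the origin.
\item If $\phi$ preserves $\omega$, then it is conjugate to $R$ in
$\Aut(\C^2)$.
\end{enumerate}
\end{theorem}

Part (1) is a consequence of P\'erez-Marco's theorem on small cycles, and
part (2) rests on Suzuki's classification. The flows of
Theorem~\ref{main} have exactly three periodic orbits, counting the
origin. Hence we obtain:

\begin{corollary}
For an irrational number $\alpha>0$ the following are equivalent.
\begin{enumerate}
\item $\alpha$ is a Cremer number.
\item Some flow of type $\alpha$ on $\C^2$ with finitely many periodic
orbits is not linearizable near the origin.
\item Some flow of type $\alpha$ on $\C^2$ which preserves $\omega$ is
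not conjugate to a linear flow.
\end{enumerate}
\end{corollary}

We do not know whether the additional hypotheses on $\phi$ in
Theorem~\ref{converse} can be dropped; see the questions at the end.

\section{Non-linearizable flows}

We use the maximum norm on $\C^2$ and write $z=(x,y)$.

\subsection{Basic tools}

\begin{lemma}\label{formal}
Let $\alpha>0$ be irrational. A formal power series annihilated by $L$ is
constant. An invertible formal map fixing the origin and commuting with
all $R_t$ is linear and diagonal.
\end{lemma}

\begin{proof}
We have $L(x^iy^j)=(i-\alpha j)x^iy^j$. The number $i-\alpha j$ equals
$0$, $1$, $-\alpha$ only for $(i,j)=(0,0)$, $(1,0)$, $(0,1)$
respectively.
\end{proof}

For positive integers $p,q$ and a real number $K\ge1$ put
\[
m=p+q,\qquad u=x^py^q,\qquad M=K^m,\qquad \theta=p-\alpha q
\]
and
\[
h_{p,q,K}(x,y)=\bigl(xe^{qMu},\,ye^{-pMu}\bigr).
\]
This map preserves $u$. Hence it is an automorphism of $\C^2$, whose
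inverse is obtained by changing the sign of $M$. It fixes both axes
pointwise. In the coordinates $\xi=\log x$, $\eta=\log y$ it is a shear
in the direction $(q,-p)$ by a function of $p\xi+q\eta$, so it preserves
$\omega=d\xi\wedge d\eta$. Its Taylor expansion begins with
\begin{equation}\label{taylor}
h_{p,q,K}(z)=z+Mu\cdot(qx,-py)+O(|z|^{m+2}).
\end{equation}

\begin{lemma}\label{commute}
Let $\alpha$ be a Cremer number and $K\ge1$. Then there is a sequence of
pairs $(p,q)$ of positive integers with $q\to\infty$ along which
\[
h_{p,q,K}^{-1}\circ R_t\circ h_{p,q,K}(z)\longrightarrow R_t(z)
\]
uniformly on compact subsets of $\C\times\C^2$.
\end{lemma}

\begin{proof}
Choose a sequence with $|\theta|^{1/q}\to0$. Since $\alpha$ is
irrational, $q\to\infty$, and we may assume $0<p\le(\alpha+1)q$. From
$u\circ R_t=e^{\theta t}u$ we get
\begin{equation}\label{conj}
h_{p,q,K}^{-1}\circ R_t\circ h_{p,q,K}(x,y)
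=R_t\bigl(xe^{qs},\,ye^{-ps}\bigr),\qquad s=M(1-e^{\theta t})u .
\end{equation}
Let $\rho\ge1$ and $|t|,|z|\le\rho$. As soon as $|\theta|\rho\le1$, both
$|ps|$ and $|qs|$ are at most
\[
2\rho\, m\,(K\rho)^m|\theta|
\le 2\rho\,(\alpha+2)\,q\,\bigl((K\rho)^{\alpha+2}|\theta|^{1/q}\bigr)^q,
\]
and this tends to zero.
\end{proof}

\subsection{Basic examples}

\begin{example}
The flow \eqref{conj} is generated by the polynomial vector field
\[
L-\theta Mx^py^q\,(qx\,\partial_x-py\,\partial_y).
\]
Along the sequence of Lemma~\ref{commute} these complete fields converge
to $L$, although their normalized linearizing maps have a Taylor
coefficient $qK^m$ in degree $m+1$. We will superpose infinitely many
such perturbations.
\end{example}

\begin{example}
In dimension three non-linearizable flows are easily written down. The
field
\[
L+(\beta w+f(x,y))\,\partial_w
\]
is complete for every entire function $f=\sum_{i+j\ge2}f_{ij}x^iy^j$,
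because the equation for $w$ is linear. For non-resonant eigenvalues it
has the formal invariant surface
$w=\sum f_{ij}(i-\alpha j-\beta)^{-1}x^iy^j$, which diverges for suitable
$\beta$ and $f$. In dimension two a triangular field has no small
divisors, so this device is not available.
\end{example}

\subsection{Main construction}

By a \emph{formal conjugacy} from $\phi$ to $\psi$ we mean an invertible
formal map $G$ with $G(0)=0$ and $G\circ\phi_t=\psi_t\circ G$ for all
$t$.

\begin{proposition}\label{constr}
Let $\alpha$ be a Cremer number and let $K_n\ge1$ $(n\in\N)$ be real
numbers. Then there are automorphisms $h_n=h_{p_n,q_n,K_n}$, with
$m_n=p_n+q_n\ge10n$ strictly increasing, which have the following
properties. For $A\subset\N$ and $n\ge0$ let $\Phi_{A,n}$ be the
composition of the $h_k$ with $k\in A$, $k\le n$, in which the maps with
smaller index are applied first.
\begin{itemize}
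\item[a)] The limit
\[
\phi^A_t=\lim_{n\to\infty}\Phi_{A,n}^{-1}\circ R_t\circ\Phi_{A,n}
\]
exists, uniformly on compact subsets of $\C\times\C^2$ and uniformly in
$A$. It is a flow with the properties listed in
Theorem~\ref{main}\,(1).
\item[b)] If $G$ is a formal conjugacy from $\phi^A$ to $\phi^B$, then
for every sufficiently large $n\in A\setminus B$ some Taylor coefficient
of $G$ of degree $m_n+1$ has modulus at least $K_n^{m_n}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\phi^{A,n}_t=\Phi_{A,n}^{-1}\circ R_t\circ\Phi_{A,n}$ and
\begin{align*}
Q_n&=\{(t,z):|t|\le n,\ |z|\le n\},\\
Q_n'&=\{(t,z)\in Q_n:|t|\ge1/n,\ |xy|\ge1/n\}.
\end{align*}
Suppose that $h_1,\ldots,h_{n-1}$ have been chosen. They determine the
finitely many maps $\Phi_{A,n-1}$. Since $\alpha$ is irrational, $R$ acts
freely on $(\C^*)^2$, and so does each $\phi^{A,n-1}$. Therefore there is
a number $0<\delta_n\le1$, with $\delta_n\le\delta_{n-1}$ if $n>1$, such
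that
\begin{equation}\label{free}
|\phi^{A,n-1}_t(z)-z|\ge\delta_n\quad\text{for all $A$ and all }
(t,z)\in Q_n'.
\end{equation}
We now choose $(p_n,q_n)$ subject to the following conditions.
\begin{itemize}
\item[($1_n$)] $q_n\ge10n$, and $m_n>m_{n-1}$ if $n>1$.
\item[($2_n$)] $|\phi^{A,n}_t(z)-\phi^{A,n-1}_t(z)|\le2^{-n}\delta_n$ for
all $A$ and all $(t,z)\in Q_n$.
\item[($3_n$)] For all $A,B$ and every diagonal linear map $D$ of norm at
most $n$, all Taylor coefficients of degree $m_n+1$ of
$\Phi_{B,n-1}^{-1}\circ D\circ\Phi_{A,n-1}$ have modulus at most $1$.
\end{itemize}
Every sufficiently late pair in the sequence of Lemma~\ref{commute} for
$K=K_n$ will do. This is clear for ($1_n$). In ($2_n$) there is nothing
to prove if $n\notin A$. If $n\in A$, then
\[
\phi^{A,n}_t=\Phi_{A,n-1}^{-1}\circ
(h_n^{-1}\circ R_t\circ h_n)\circ\Phi_{A,n-1},
\]
and the lemma applies, because the two outer maps are already fixed.
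Finally, the maps in ($3_n$) are bounded on the bidisc of radius $2$ by a
constant $C$ which does not depend on $(p_n,q_n)$. By Cauchy's estimate
the coefficients in question are at most $C\,2^{-m_n-1}$.

We prove a). The convergence follows from the conditions ($2_n$). The
identities $\phi_0=\id$ and $\phi_{s+t}=\phi_s\circ\phi_t$ pass to locally
uniform limits, so $\phi^A$ is a flow. Each $\phi^{A,n}_t$ coincides with
$R_t$ on the axes and preserves $\omega$. The same is then true for
$\phi^A_t$. In particular its differential at the origin is $R_t$, so the
flow is of type $\alpha$. Let $t\ne0$ and $z\in(\C^*)^2$, and choose
$n\ge2$ with $(t,z)\in Q_n'$. By \eqref{free} and ($2_k$) for $k\ge n$,
\[
|\phi^A_t(z)-z|\ge\delta_n-\sum_{k\ge n}2^{-k}\delta_k
\ge\frac{\delta_n}2>0 .
\]
Thus the action on $(\C^*)^2$ is free.

We prove b). By \eqref{taylor} each Taylor coefficient of $\Phi_{A,n}$ is
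eventually independent of $n$. Let $\hat\Phi_A$ be the formal limit. It
is tangent to the identity. The Taylor coefficients of $\phi^{A,n}_t$
converge to those of $\phi^A_t$, and therefore
\[
\hat\Phi_A\circ\phi^A_t=R_t\circ\hat\Phi_A .
\]
It follows that $\hat\Phi_B\circ G\circ\hat\Phi_A^{-1}$ commutes with all
$R_t$. By Lemma~\ref{formal},
\[
G=\hat\Phi_B^{-1}\circ D\circ\hat\Phi_A,\qquad D(x,y)=(d_1x,d_2y),\quad
d_1d_2\ne0 .
\]
Let $n\in A\setminus B$ with $n\ge|d_1|,|d_2|$. For $k>n$ the map $h_k$
is the identity modulo terms of degree $\ge m_n+2$. Modulo such terms we
thus have
\begin{align*}
G&\equiv\Phi_{B,n-1}^{-1}\circ D\circ h_n\circ\Phi_{A,n-1}\\
&\equiv\Phi_{B,n-1}^{-1}\circ D\circ\Phi_{A,n-1}
+K_n^{m_n}x^{p_n}y^{q_n}\cdot(d_1q_nx,\,-d_2p_ny).
\end{align*}
In the second line we used \eqref{taylor} and the fact that
$\Phi_{A,n-1}$ and $\Phi_{B,n-1}$ are tangent to the identity. By
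($3_n$), the coefficient of $x^{p_n+1}y^{q_n}$ in the first component of
$G$ has modulus at least $|d_1|q_nK_n^{m_n}-1$. This is at least
$K_n^{m_n}$ as soon as $|d_1|q_n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the proposition with $K_n=n$. Clearly $\phi^\emptyset=R$, and (1)
is part a).

Suppose that $A$ and $B$ contain the same numbers greater than $k$. Then
$G=\Phi_{B,n}^{-1}\circ\Phi_{A,n}$ is independent of $n\ge k$. It
satisfies $G\circ\phi^{A,n}_t=\phi^{B,n}_t\circ G$, and (2) follows by
letting $n\to\infty$.

For (3) we may assume by symmetry that $A\setminus B$ is infinite. By
part b), every formal conjugacy from $\phi^A$ to $\phi^B$ has, for
infinitely many $n$, a coefficient of degree $m_n+1$ and of modulus at
least $n^{m_n}$. Hence it converges in no neighbourhood of the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{siegel}]
Apply the proposition with $K_n=1$ and let $\phi=\phi^{\N}$. For
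$|z|\le1/2$ we have
\[
|h_n(z)-z|\le m_n2^{-m_n}\le2^{-5n}.
\]
The sum of these bounds is less than $1/4$. Hence all $\Phi_{\N,n}$ map
the bidisc of radius $1/4$ into the bidisc of radius $1/2$, and they
converge uniformly there. The limit is tangent to the identity and
conjugates the germ of $\phi$ to $R$.

If $\phi$ were globally conjugate to a linear flow, then this flow would
have the origin as its only fixed point, with eigenvalues $1,-\alpha$. So
there would be an entire conjugacy $G$ from $\phi$ to $R=\phi^\emptyset$
with $G(0)=0$. By part b), infinitely many Taylor coefficients of $G$
would have modulus at least $1$. This is impossible for an entire map.
\end{proof}

\begin{corollary}
Let $\alpha$ and $\phi^A$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item For infinite $A$ the germ of $\phi^A$ at the origin is not
topologically conjugate to that of $R$.
\item If an automorphism of $\C^2$ maps the orbits of $\phi^A$ onto the
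orbits of $\phi^B$, then $A\triangle B$ is finite.
\item Give the set of flows of type $\alpha$ the compact-open topology.
There is no real valued Borel function on this space whose level sets are
the conjugacy classes.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X_A$ be the vector field of $\phi^A$.

(1) The maps $R_{is}$, $s\in\R$, preserve every bidisc around the origin.
A topological conjugacy would therefore provide a bounded open
neighbourhood $U$ of the origin which is invariant under all
$\phi^A_{is}$. The averages
\[
\frac1T\int_0^TR_{-is}\circ\phi^A_{is}\,ds
\]
would be uniformly bounded on $U$ and tangent to the identity. By
Montel's theorem they would converge along some sequence $T\to\infty$ to
a map $\Phi$ with $\Phi\circ\phi^A_{is}=R_{is}\circ\Phi$. Then
$\Phi_*X_A=L$ near the origin, contrary to Theorem~\ref{main}.

(2) Let $G$ be such an automorphism. It fixes the origin, and by Hartogs'
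theorem $G_*X_A=vX_B$ with an entire function $v$ without zeros. A
complete vector field without zeros on $\C$ is constant. Hence $v$ is
constant on each free orbit of $\phi^B$, so $X_Bv=0$. Since $X_B$ is
formally linearizable, $v$ is constant by Lemma~\ref{formal}. Comparing
eigenvalues gives $\{v,-\alpha v\}=\{1,-\alpha\}$, whence $v=1$. So $G$
conjugates the two flows, and Theorem~\ref{main}\,(3) applies.

(3) The map $A\mapsto\phi^A$ is continuous on $\{0,1\}^{\N}$ by
Proposition~\ref{constr}\,a). Composing it with such a function gives a
Borel function of $A$ which is invariant under finite changes of $A$. By
the zero-one law it is almost everywhere constant for the coin-tossing
measure. On the other hand its level sets are countable by
Theorem~\ref{main}\,(3). This is a contradiction.
\end{proof}

\begin{remark}
By Lemma~\ref{closed} below, the orbit foliation of each $\phi^A$ is
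linearizable near the origin. Thus locally the obstruction lies entirely
in the time parametrization. Part (2) of the corollary shows that
globally it is visible in the foliation itself.
\end{remark}

\section{The arithmetic condition}

Throughout this section $\alpha>0$ is irrational and, except in
Lemma~\ref{closed}, not a Cremer number. Thus there is a constant $c>0$
with
\begin{equation}\label{dioph}
|p-\alpha q|\ge c^{\,q}\qquad\text{for all }p\in\Z,\ q\ge1 .
\end{equation}

\subsection{Known results}

We list the results from the literature which enter the proof of
Theorem~\ref{converse}.

Let $X$ be a germ of a holomorphic vector field with linear part $L$. It
has two smooth invariant curves, so that in suitable coordinates
\begin{equation}\label{axes}
X=a\,x\,\partial_x+b\,y\,\partial_y,\qquad a(0)=1,\quad b(0)=-\alpha .
\end{equation}
Lifting a small circle $|x|=r$ of the $x$-axis to the nearby orbits
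defines the \emph{holonomy}, a germ of the form
$y\mapsto e^{-2\pi i\alpha}y+\cdots$.

\begin{proposition}[Mattei--Moussu \cite{MM}]\label{mm}
If the holonomy is linearizable, then in suitable local coordinates
$X=vL$ with a holomorphic function $v$, $v(0)=1$.
\end{proposition}

\begin{proposition}[P\'erez-Marco \cite{PM1}]\label{pm}
Let $\beta$ be irrational and assume that the denominators $q_k$ of its
convergents satisfy $\sum q_k^{-1}\log\log q_{k+1}<\infty$. Then every
non-linearizable holomorphic germ $y\mapsto e^{2\pi i\beta}y+\cdots$ has a
sequence of periodic cycles, different from $\{0\}$, which tends to $0$.
\end{proposition}

The next statement is contained in Suzuki's classification of proper
flows, since in all his other normal forms the general orbit is $\C^*$.

\begin{proposition}[Suzuki {\cite[Th\'eor\`eme 4]{Su}}]\label{suz}
Assume that a flow on $\C^2$ has a non-constant entire first integral and
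that all points of some non-empty open set have trivial isotropy. Then
there are global holomorphic coordinates $(w,\tau)$ on $\C^2$ in which
its vector field is $g(w)\,\partial_\tau$ with an entire function $g$.
\end{proposition}

\subsection{Proofs}

\begin{lemma}\label{time}
Let $X=vL$ near the origin, with $v(0)=1$. Then there is a holomorphic
germ $s$ such that $X$ equals $L$ in the coordinates
$(xe^s,ye^{-\alpha s})$.
\end{lemma}

\begin{proof}
Write $1/v=1+\sum_{i+j\ge1}g_{ij}x^iy^j$ and put
\[
s=\sum_{i+j\ge1}\frac{g_{ij}}{i-\alpha j}\,x^iy^j .
\]
This series converges near the origin by \eqref{dioph}, and
$v\cdot(1+Ls)=1$. Hence $X(xe^s)=xe^s$ and
$X(ye^{-\alpha s})=-\alpha ye^{-\alpha s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}\,(1)]
Suppose that $\phi$ is not linearizable near the origin. By
Proposition~\ref{mm} and Lemma~\ref{time} the holonomy is not
linearizable. From \eqref{dioph} we get $\log q_{k+1}=O(q_k)$. Since the
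$q_k$ grow at least exponentially, the series in Proposition~\ref{pm}
converges. So the holonomy has a sequence of cycles tending to $0$. Their
minimal periods tend to infinity, because $0$ is an isolated fixed point
of every iterate.

Take the coordinates \eqref{axes} on a bidisc so small that
$\operatorname{Re}(1/a)>1/2$. A cycle of minimal period $N$ which is close
enough to $0$ yields a simple closed curve $\gamma$ in this bidisc. It
lies in one orbit and covers the circle $|x|=r$ exactly $N$ times. The
time which elapses along $\gamma$ is
\[
T=\int_\gamma\frac{dx}{ax},\qquad \operatorname{Im}T>\pi N .
\]
Hence the orbit is periodic. It is not compact, so it is a cylinder. The
curve $\gamma$ is simple and not null-homotopic on this cylinder, and
therefore $T$ generates the isotropy group. Since $|T|$ is unbounded as
the cycle varies, there are infinitely many periodic orbits.
\end{proof}

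\begin{lemma}\label{closed}
Let $\alpha>0$ be any irrational number and let $X$ be the vector field of
a flow of type $\alpha$ which preserves $\omega$. Then there is an entire
function $H$ with $H(0)=0$ and
\[
\iota_X\omega=\alpha\frac{dx}x+\frac{dy}y+dH .
\]
In the local coordinates $(x,ye^H)$ we have $X=vL$ with $v(0)=1$. On the
two axes $X$ coincides with $L$.
\end{lemma}

\begin{proof}
Since $X$ is tangent to the axes, \eqref{axes} holds with entire
functions $a,b$. The form $\iota_X\omega=a\,dy/y-b\,dx/x$ is closed. Hence
its residues $a(x,0)$ and $-b(0,y)$ are constant, equal to $1$ and
$\alpha$. Subtracting $\alpha\,dx/x+dy/y$ leaves a closed holomorphic form
on $\C^2$, which is exact. In the coordinates $(x,y')=(x,ye^H)$ the field
$X$ is annihilated by $\alpha\,dx/x+dy'/y'$, so it is the multiple of the
linear field by the function $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}\,(2)]
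Let $X$ be the vector field of $\phi$. By Lemmas~\ref{closed}
and~\ref{time} there are linearizing coordinates $(x',y')$ near the
origin, and $x'/x$, $y'/y$ are units.

We first observe that a point $z$ near the origin and off the axes has
trivial isotropy. Indeed, suppose that $\phi_T(z)=z$. Then $\phi_T$ fixes
all points $\phi_{is}(z)$, $s\in\R$. These are dense in a totally real
torus on which $|x'|$ and $|y'|$ are constant. So $\phi_T=\id$. Taking
the differential at the origin gives $R_T=\id$, hence $T=0$.

Lift the flow to the universal covering $E=\C^2$ of $(\C^*)^2$, where
$x=e^\xi$ and $y=e^\eta$. The deck group is generated by $\gamma_1$ and
$\gamma_2$, which add $2\pi i$ to $\xi$ and to $\eta$ respectively. The
entire function $W=\alpha\xi+\eta+H$ is a first integral, and
\begin{equation}\label{W}
W\circ\gamma_1^k\gamma_2^l=W+2\pi i(\alpha k+l).
\end{equation}
By Proposition~\ref{suz} there are coordinates $(w,\tau)$ on $E$ with
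$X=g(w)\partial_\tau$. The entire first integrals are exactly the entire
functions of $w$. In particular $W=F(w)$, and the deck group acts on the
$w$-line by automorphisms. By \eqref{W}, no non-trivial deck
transformation has a fixed point on this line. So the deck group acts as
a group of translations of rank two. The derivative $F'$ is invariant
under this group, which is either a lattice or not discrete. In both
cases $F'$ is constant. Thus we may take $w=W$.

The zero set of $g$ is discrete and invariant under the translations by
$2\pi i(\alpha\Z+\Z)$. Hence it is empty, and after dividing $\tau$ by
$g(w)$ we have $X=\partial_\tau$. Since the deck transformations preserve
$X$,
\[
\gamma_1(w,\tau)=(w+2\pi i\alpha,\ \tau+f_1(w)),\qquad
\gamma_2(w,\tau)=(w+2\pi i,\ \tau+f_2(w))
\]
with entire functions $f_1,f_2$.

We normalize these functions by subtracting entire functions of $w$ from
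$\tau$. The equation $s(w+2\pi i)-s(w)=f_2(w)$ has an entire solution,
because $H^1(\C^*,\mathcal O)=0$. So we may assume that $f_2=0$. As
$\gamma_1$ and $\gamma_2$ commute, $f_1$ is then $2\pi i$-periodic. Thus
$f_1=\sum_{k\in\Z}c_ke^{kw}$, where $|c_k|^{1/|k|}\to0$. By \eqref{dioph}
the series
\[
s(w)=\sum_{k\ne0}\frac{c_k}{e^{2\pi ik\alpha}-1}\,e^{kw}
\]
defines a $2\pi i$-periodic entire function. Replacing $\tau$ by
$\tau-s(w)$ we achieve $f_1=c_0$ and keep $f_2=0$.

From $X=\partial_\tau$ and $\iota_X\omega=dw$ it follows that
$\omega=d\tau\wedge dw$. The closed forms $d\tau$ and $dw$ descend to
$(\C^*)^2$, with periods $(c_0,0)$ and $(2\pi i\alpha,2\pi i)$.
Integrating $\omega$ over the unit torus gives $(2\pi i)^2=2\pi i\,c_0$,
so $c_0=2\pi i$. Consequently
\[
\Phi=(e^{\tau},\,e^{w-\alpha\tau})
\]
descends to an automorphism of $(\C^*)^2$, and
$\Phi\circ\phi_t=R_t\circ\Phi$.

It remains to extend $\Phi$ across the axes. Expand its components into
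Laurent series in $(x',y')$ on a product of two small punctured discs.
They are eigenfunctions of $X$ for the eigenvalues $1$ and $-\alpha$.
Since $\alpha$ is irrational, $\Phi=(d_1x',d_2y')$ with non-zero constants
$d_1,d_2$. Thus $\Phi$ extends biholomorphically to a neighbourhood of
the origin. Every point of an axis is moved into this neighbourhood by
some $\phi_t$. The formula $\Phi=R_{-t}\circ\Phi\circ\phi_t$ therefore
extends $\Phi$ holomorphically to all of $\C^2$. On the axes we have
$\phi_t=R_t$. So $\Phi$ maps each axis to itself by a non-constant map
which commutes with all homotheties, i.e.\ by a linear isomorphism. Hence
$\Phi$ is bijective, and it is an automorphism of $\C^2$ which conjugates
$\phi$ to $R$.
\end{proof}

If $\alpha$ satisfies Brjuno's condition, every flow of type $\alpha$ is
linearizable near the origin. If $\alpha$ is a Cremer number, this fails
by Theorem~\ref{main}. For the remaining $\alpha$, the proof of
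Theorem~\ref{converse}\,(1) shows that a negative answer to the first
question below would imply local linearizability.

\begin{question}
Can an irrational saddle of a flow on $\C^2$ be accumulated by infinitely
many periodic orbits?
\end{question}

\begin{question}
If $\alpha$ is not a Cremer number, is every flow of type $\alpha$ on
$\C^2$ conjugate to $R$?
\end{question}

\end{document}
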